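# Spectral statistics in chaotic systems with several point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Laplacian on a closed surface of negative curvature, perturbed by point scatterers of arbitrary strength at random positions. The part of the spectral form factor $K(\tau)$ that involves $m$ given scatterers jointly is built from terms of order $\tau^{m+1}$. We evaluate it rigorously for every $m$, at wavenumber $k$ and for times up to $c\log k$, with an exponentially small error. Its diagonal and off-diagonal contributions cancel if and only if the unperturbed form factor has the random matrix slope. They cancel for generic metrics, in a time range that grows with $k$, and they fail to cancel on arithmetic surfaces. For $m=1$ this proves the first-order cancellation that was found semiclassically by Sieber and by Bogomolny, Leboeuf and Schmit. The same formula gives the parametric correlations for arbitrary changes of the strengths.

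PACS numbers: 03.65.Sq, 05.45.Mt

## 1 Introduction

The energy levels of generic chaotic systems are expected to be correlated like the eigenvalues of random matrices [1]. Periodic orbit theory explains the leading term of the form factor by a classical sum rule [2, 3], and the higher terms by correlated pairs of orbits [4]. These derivations are not proofs, because the remaining pairs are not controlled. Rigorous results concern the leading term, on ensembles of surfaces or under weak random perturbations, and in the semiclassical limit they reach times of order $|\log\hbar|$ [5, 6].

A point scatterer is a test of this universality. It leaves the classical motion unchanged, but its diffractive orbits make diagonal contributions to the form factor that survive as $\hbar\to0$ [7]. Sieber showed semiclassically that off-diagonal terms cancel them at orders $\tau^2$ and $\tau^3$ [8]. Bogomolny, Leboeuf and Schmit independently obtained the order $\tau^2$ and traced it to the optical theorem. They also proved that the spectral statistics are invariant if the unperturbed levels and wave functions are assumed to follow random matrix theory [9]. Parametric correlations for local perturbations were later calculated in disordered systems [10], and multiple diffraction was summed for non-chaotic systems [11]. An exact trace formula is known for a scatterer on a hyperbolic surface [12]. To our knowledge, the cancellation has not been proved at any order for an individual chaotic system.

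In this article we prove it for negatively curved surfaces. We assume neither random matrix statistics nor sum rules, and we estimate every pair of orbits. The calculation covers all orders in $\tau$, with the order $\tau^{m+1}$ represented by the joint effect of $m$ different scatterers. It also shows exactly when the cancellation fails. The mechanism, interference in the forward direction, is that of [8, 9], and the resulting balance of gain and loss is familiar from impurity perturbation theory [13]. Our results require an average over the positions and are restricted to logarithmic times. They do not include the $\tau^3$ term of [8] for two visits to the same scatterer.

## 2 The spectral form factor

Let $\Sigma$ be a closed, connected, orientable surface with area $V$ and a smooth metric of curvature at most $-1$. Its universal cover is $\tilde\Sigma$, with deck group $\Gamma$. Magnetic fluxes are described by a character $\chi$ of $\Gamma$ of finite order, and $H_0$ is the Laplacian on functions with $\psi(\gamma x)=\chi(\gamma)\psi(x)$. We put $\beta=1$ if $\chi^2=1$, and $\beta=2$ otherwise.

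A point interaction at $x_i$ with scattering length $a_i>0$ is the self-adjoint extension in which wave functions behave near $x_i$ like a multiple of $\log(d(x,x_i)/a_i)$, up to $o(1)$ [14]. At wavenumber $k$ its diffraction coefficient and scattering matrix are

$$
\mathcal D_i=\frac{2\pi}{i\pi/2-\gamma_E-\log(ka_i/2)},\qquad S_i=1+w_i,\qquad w_i=-\tfrac i2\mathcal D_i ,
$$

where $\gamma_E$ is Euler's constant. The optical theorem is the identity $|S_i|=1$. The $a_i$ may depend on $k$.

Fix a real smooth function $\varphi_0$, supported in $[-1,1]$, with $\int\varphi_0^2=1$. Put $\varphi(t)=\varphi_0(t-T)$ and $\hat\varphi(u)=\int\varphi(t)e^{-iut}dt$. For a set $I$ of scatterers define

$$
Z_I(\kappa)=\sum_j\hat\varphi(k_j-\kappa),\qquad K_I=\frac1{T_H}\big\langle Z_I\overline{Z_I'}\big\rangle,\qquad T_H=Vk .
$$

Here $k_j^2$ are the non-negative eigenvalues when the scatterers in $I$ are present. The prime refers to a second choice $a_i'$ of scattering lengths, and the brackets denote the average over $k\le\kappa\le k+\sqrt k$. For $a_i'=a_i$, $K_I$ is the form factor at $\tau=T/T_H$, smoothed with the weight $\varphi^2$. In general it is the parametric form factor.

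The positions are uniformly distributed, apart from a vanishing hard core of radius $r=k^{-\varepsilon}$. Precisely, their density $\rho(x_1,\dots,x_m)$ is smooth and vanishes when two points are closer than $r$. It equals $V^{-m}(1+O(r))$ when all distances exceed $2r$, and its derivatives of order $j\ge0$ are $O(r^{-j})$. A normalised product of cutoff functions has these properties, and so do its marginals.

The joint effect of $m$ scatterers is

$$
K^{(m)}=\int\rho\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}K_I\;dx_1\cdots dx_m . \tag{1}
$$

The mean form factor with any finite number of scatterers is exactly $K_\emptyset$ plus the sum of such terms over all non-empty subsets. We compare (1) with

$$
W_m=\frac2\beta\int\Big(\frac t{T_H}\Big)^{m+1}\varphi(t)^2dt\ \sim\ \frac2\beta\tau^{m+1}
$$

and with $U_m$, which is $K_\emptyset$ evaluated with $(t/T_H)^{m/2}\varphi$ in place of $\varphi$. Thus $U_m$ is the smoothed value of $\tau^mK(\tau)$ for the unperturbed surface, and $W_m$ is its random matrix value at small $\tau$.

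**Theorem 1.** *Let $m\ge1$ and let $\varepsilon>0$ be sufficiently small. There are $c,\delta,T_0>0$ such that for $T_0\le T\le c\log k$, uniformly in all scattering lengths,*

$$
K^{(m)}=W_m\prod_{i=1}^m\big(S_i\overline{S_i'}-1\big)+(U_m-W_m)\prod_{i=1}^m\big(S_i+\overline{S_i'}-2\big)+O\big(\tau^{m+1}e^{-\delta T}\big). \tag{2}
$$

*In particular, for $a_i'=a_i$,*

$$
K^{(m)}=(-1)^m\,(U_m-W_m)\prod_{i=1}^m\frac{|\mathcal D_i|^2}{4}+O\big(\tau^{m+1}e^{-\delta T}\big). \tag{3}
$$

Suppose that the $\mathcal D_i$ stay away from zero. By (3), $K^{(m)}=o(\tau^{m+1})$ as $T\to\infty$ if and only if $U_m/W_m\to1$.

We call the lengths *separated* if any two closed geodesics of length at most $T+1$, other than a geodesic and its reverse, differ in length by at least $k^{-1/4}$.

**Corollary 2.** *Let $a_i'=a_i$, in the setting of theorem 1.*

*(a) If the lengths are separated, then $K^{(m)}=O(\tau^{m+1}e^{-\delta T})$. For a residual set of metrics this holds for $T_0\le T\le T_*(k)$, where $T_*(k)\to\infty$. If the length differences are bounded below exponentially in the length, it holds for $T_0\le T\le c\log k$.*

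*(b) If $\Sigma$ is a hyperbolic surface derived from a quaternion algebra and $\chi=1$, then $U_m/W_m\ge C^{-1}e^{T/2}/T$. The cancellation then fails for every $m$.*

Throughout we put $R=e^T/r$. Constants $C$ do not depend on $k$, $T$, $\varepsilon$ or $c$. A function is *tame* if it and its derivatives up to a sufficiently high fixed order are bounded by $R^C$. We choose $\varepsilon$, and then $c$, so small that the finitely many quantities $R^Ck^{-1/48}$ and $e^{CT}r^{2/3}$ occurring below are at most $e^{-T}$.

A *leg* $e$ is a geodesic segment between two scatterers, and a *loop* is a leg from a scatterer to itself. Its length is $\ell_e$, and $J_e>0$ is the element $M_{12}$ of its stability matrix. A diffractive orbit $c$ is a cyclic sequence of $\nu\ge1$ legs, with total length $L_c$ and flux factor $\chi(c)$. An oriented closed geodesic $\gamma$ has length $\ell_\gamma$, stability matrix $M_\gamma$ and primitive orbit $\gamma^\#$ of length $\ell_\gamma^\#$. The following expansion is proved in appendix A.

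**Lemma 3.** *For any fixed $N$, and mutual distances at least $r$,*

$$
Z_\emptyset=\sum_\gamma A_\gamma\varphi(\ell_\gamma)e^{i\kappa\ell_\gamma}+O(R^Ck^{-1/2}),\qquad A_\gamma=\frac{\ell_\gamma^\#\chi(\gamma)}{\sqrt{\operatorname{Tr}M_\gamma-2}}, \tag{4}
$$

$$
Z_I-Z_\emptyset=\sum_ck^{-\nu/2}b_c\,e^{i\kappa L_c}+O(k^{-N}). \tag{5}
$$

*The last sum runs over at most $e^{CT}$ orbits, which visit only scatterers in $I$ and have bounded $\nu$. The amplitudes $b_c$ are tame, independent of $I$, and zero unless $|L_c-T|\le1$. Up to $k^{-1/2}$ times a tame function,*

$$
b_c=L_c\,\varphi(L_c)\,\chi(c)\prod_{e\in c}\frac{w_{i(e)}e^{-i\pi/4}}{\sqrt{2\pi J_e}} , \tag{6}
$$

*where $e$ starts at scatterer $i(e)$. For a repeated orbit, (6) is divided by the number of repetitions.*

## 3 First-order correction

The average over the position of a scatterer that is visited once selects forward scattering. For points of $\tilde\Sigma$ at distance $d$ write $h(x,x')=e^{i\kappa d-i\pi/4}/\sqrt{2\pi\kappa J}$.

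**Lemma 4.** *(i) Let $d(x_-,x_+)\ge r$, and let $b$ be tame and supported in $r\le d(x,x_\pm)\le T+1$. Then*

$$
\int h(x_-,x)\,b(x)\,h(x,x_+)\,dx=\frac1\kappa\,h(x_-,x_+)\Big[\int_{x_-}^{x_+}b\,ds+\frac{\text{tame}}k\Big].
$$

*For $x_-=x_+$ the integral is $O(k^{-N})$.*

*(ii) Let $b$ be tame on the cylinder $\tilde\Sigma/\langle\gamma^\#\rangle$ and supported in $d(x,\gamma x)\le T+1$. Then*

$$
\int b(x)\,h(x,\gamma x)\,dx=\frac1\kappa\,\frac{e^{i\kappa\ell_\gamma}}{\sqrt{\operatorname{Tr}M_\gamma-2}}\Big[\int_{\gamma^\#}b\,ds+\frac{\text{tame}}k\Big].
$$

*The errors are tame in $x_\pm$ and in any parameters on which $b$ depends tamely.*

*Proof.* In (i) the phase is $d(x_-,x)+d(x,x_+)$. Its gradient is a sum of two unit vectors. By comparison with a Euclidean triangle, it has modulus at least $\operatorname{dist}(x,[x_-,x_+])/(CT)$. Outside a neighbourhood of the segment of width $R^{-C}$ we therefore integrate by parts. This also settles the case $x_-=x_+$.

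Inside the neighbourhood we use coordinates $s$ along the segment and $y$ transverse to it. The phase is stationary at $y=0$. Its second derivative there is $J/(J_-J_+)\ge2$, where $J_\pm$ belong to the two legs and $J$ to the whole segment. The Gaussian integral supplies the factor $e^{i\pi/4}\sqrt{2\pi J_-J_+/(\kappa J)}$, which gives the formula.

In (ii) the phase is convex and minimal on the closed geodesic. Its transverse second derivative there is $(\operatorname{Tr}M_\gamma-2)/J$, which is bounded below by (16), and the same argument applies. In both cases the constants in the stationary phase estimates [15] are polynomial in the bounds on the phase and the amplitude, and these are tame by appendix A. ∎

We also need two sum rules. They are rigorous forms of those in [2, 7], and are proved in appendix B.

**Lemma 5.** *Let $\Psi(s,\theta,\theta')$ and $\psi(s)$ be smooth and supported in $|s|\le1$, and let $b$ be a fixed smooth function on $\Sigma$. For some $N$ and $\delta>0$, uniformly in $x,x'\in\Sigma$ and $t\ge4$,*

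$$
\sum_{e:x\to x'}\frac{\Psi(\ell_e-t,\theta_e,\theta_e')}{2\pi J_e}=\frac1V\int\Psi\,\frac{ds\,d\theta\,d\theta'}{(2\pi)^2}+O\big(e^{-\delta t}\|\Psi\|_{C^N}\big), \tag{7}
$$

$$
\sum_\gamma\frac{\psi(\ell_\gamma-t)}{\operatorname{Tr}M_\gamma-2}\int_{\gamma^\#}b\,ds=\frac1V\int_\Sigma b\int\psi+O\big(e^{-\delta t}\|\psi\|_{C^N}\big). \tag{8}
$$

*Here $e$ runs over the geodesic segments from $x$ to $x'$, with initial and final directions $\theta_e,\theta_e'$. If $\beta=2$ and the terms are multiplied by $\chi^2$, the same holds without the main terms.*

We abbreviate

$$
\alpha_i=w_i+\overline{w_i'},\qquad\zeta_i=w_i\overline{w_i'},\qquad\alpha_i+\zeta_i=S_i\overline{S_i'}-1 .
$$

Consider now one scatterer, and suppose that the lengths are separated. In this case $\rho$ can be any fixed smooth probability density, for example one supported in a very small disc. We show in section 4 that only two kinds of pairs contribute.

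A loop paired with itself or with its reverse gives, by (7),

$$
K_{\rm d}^{(1)}=\frac{\zeta_1}{kT_H}\int\rho\sum_e\frac{\ell_e^2\varphi(\ell_e)^2(1+\chi(e)^2)}{2\pi J_e}\,dx=\zeta_1W_1+O(\tau^2e^{-\delta T}).
$$

A loop paired with a periodic orbit gives, by lemma 4(ii) and (8),

$$
K_{\rm off}^{(1)}=\frac{\alpha_1}{kT_H}\sum_\gamma|A_\gamma|^2\varphi(\ell_\gamma)^2(1+\chi(\gamma)^2)\int_\gamma\rho\,ds+O(\tau^2e^{-\delta T})=\alpha_1W_1+O(\tau^2e^{-\delta T}).
$$

Repeated periodic orbits contribute exponentially little here. For them $\operatorname{Tr}M_\gamma-2$ exceeds its value on $\gamma^\#$ by a factor of at least $e^{\ell_\gamma/2}$.

For $a_1'=a_1$ the two terms are $|\mathcal D_1|^2\tau^2/2\beta$ and $2\tau^2\operatorname{Im}\mathcal D_1/\beta$, in agreement with [8, 9]. They cancel because $|S_1|=1$.

## 4 Higher-order corrections

We now prove theorem 1. A contribution to $T_HK^{(m)}$ is called negligible if it is $O(k^{-m}e^{-\delta T})$.

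Insert (4) and (5), with $N=m+1$, into (1). A pair of orbits $(c,c')$ occurs in $K_I$ whenever $I$ contains all the scatterers that it visits. The alternating sum therefore keeps exactly those pairs in which each scatterer $i$ is visited $v_i\ge1$ times in total.

We integrate successively over the positions with $v_i=1$. The sum over the homotopy classes of the two adjacent legs unfolds such an integral to $\tilde\Sigma$, so lemma 4(i) applies. If only one visit is left on an orbit, lemma 4(ii) applies instead. Each integration removes a visit, joins its two legs into one geodesic, and gains a factor $k^{-1/2}$. We call the resulting pair *reduced*. Either member may now be a closed geodesic.

All pairs with the same reduction can be summed. The result is the amplitude of the reduced pair, times $w_i/k$ for each visit removed from $c$ and $\overline{w_i'}/k$ for each visit removed from $c'$. The density $\rho$ is integrated over the positions of the removed scatterers along these orbits.

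A scatterer with $v_i=1$ has now supplied a factor $k^{-1}$, and any other scatterer supplies $k^{-v_i/2}$. Pairs with some $v_i\ge3$ are thus $O(R^Ck^{-m-1/2})$ and negligible. So is the error in (4), which does not depend on the positions and multiplies an average of size $R^Ck^{-m}$. In the remaining pairs, which have size $R^Ck^{-m}$, we may use the leading amplitudes. Let $B$ be the set of scatterers with $v_i=2$.

### 4.1 Pairs of orbits without correlations

**Lemma 6.** *Let $(c,c')$ be a reduced pair with $B\ne\emptyset$, and suppose that $c'$ is neither $c$ nor its reverse. Among the positions $(x_i)_{i\in B}$ with mutual distances at least $r$ and $L_c,L_{c'}\le T+1$, those with $|L_c-L_{c'}|\le\eta$ have measure at most $R^C\eta^{1/12}$.*

*Proof.* We work in a product of coordinate discs, where legs are labelled by deck transformations. We may assume that $\eta\le R^{-C}$.

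For any tame real function $F$ and $0<\lambda\le1$,

$$
\operatorname{meas}\{|F|\le\eta,\ |\nabla F|\ge\lambda\}\le R^C\eta/\lambda^2 . \tag{9}
$$

To see this, divide the domain into cubes of side $\lambda R^{-C}$. On a cube that meets the set, one partial derivative of $F$ has modulus at least $\lambda/C$ throughout.

Apply (9) to $\Phi=L_c-L_{c'}$ with $\lambda=\eta^{1/4}$. It remains to treat the positions where $|\nabla\Phi|\le\lambda$. Put $\mu=(2\lambda)^{1/3}$. We discard two sets, each of measure at most $R^C\mu$.

(E1) *Two different legs issuing from some $x_i$, not both loops, form an angle within $2\mu$ of $0$ or $\pi$.* Lift them to a common starting point. This point and the two endpoints are collinear up to $R^C\mu$. If the endpoints are lifts of the same scatterer, $x_i$ is confined to a thin strip around the geodesic through them. Otherwise one endpoint belongs to a scatterer different from those of the other two points, and it is confined to such a strip.

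(E2) *The length of a loop at some $x_i$, or the sum of two such lengths, has gradient at most $\mu$.* By (16) this function has Laplacian at least $1/C$. The bound follows by applying (9) to its partial derivatives.

The gradient of $\Phi$ with respect to $x_i$ is a sum of four unit vectors. They are the directions of the legs issuing from $x_i$, with one sign for $c$ and the opposite sign for $c'$. For complex numbers $\xi_1,\dots,\xi_4$ of modulus one with sum $s$,

$$
(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4)=\xi_1^2s+\xi_1\xi_2\xi_3\xi_4\,\bar s .
$$

Hence each of the four vectors lies within $\mu$ of the negative of another one.

Suppose that one orbit visits $x_i$ twice. Each of its four directions at $x_i$ is then nearly opposite to another. Outside (E1) all these legs are loops, so the orbit consists of two loops. This case lies in (E2).

Otherwise both orbits visit every scatterer of $B$ once. If $|B|\ge2$, there are no loops. Outside (E1), every leg of $c$ at $x_i$ must then be a leg of $c'$, and conversely. So $c'$ is $c$ or its reverse.

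If $|B|=1$, both orbits are loops. Outside (E2), one end of $c$ and one end of $c'$ leave $x_i$ at an angle of at most $2\mu$. Since the lengths differ by at most $\eta$, the lifted endpoints are within $R^C\mu$ of each other. They are lifts of one point, so they coincide. Again $c'$ is $c$ or its reverse, contrary to the assumption. ∎

The energy average satisfies

$$
|\langle e^{i\kappa\Phi}\rangle|\le\min\big(1,\,2k^{-1/2}/|\Phi|\big). \tag{10}
$$

With $\eta=k^{-1/4}$, all the pairs in lemma 6 together contribute $O(R^Ck^{-m-1/48})$, which is negligible.

In the pairs that are left we can replace $\rho$ by $V^{-m}$. An orbit spends a time $O(Tr)$ in a disc of radius $2r$, so the hard cores of the removed scatterers cause an error $O(k^{-m}e^{CT}r)$. For the cores within $B$, note that one leg has length at least $1$. The other legs form an open chain, and their weights satisfy $J_e^{-1}\le d(x_i,x_j)^{-1}$. The product of these weights is in $L^{3/2}$, so Hölder's inequality bounds the error by $O(k^{-m}e^{CT}r^{2/3})$.

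After this replacement each removed scatterer contributes $w_iL_c/T_H$ or $\overline{w_i'}L_{c'}/T_H$.

### 4.2 Correlations between diffractive orbits that follow each other

Let $q=|B|\ge1$. The reduced orbit $c$ visits each scatterer of $B$ once, and its partner is $c$ or its reverse. Each of the other scatterers can lie on either orbit. The contribution to $T_HK^{(m)}$ is

$$
\frac1{T_H^m}\prod_{i\in B}\zeta_i\prod_{i\notin B}\alpha_i\int\sum_cL_c^{m-q+2}\varphi(L_c)^2\,\big(1+\chi(c)^2\big)\prod_{e\in c}\frac1{2\pi J_e}\;\prod_{i\in B}dx_i . \tag{11}
$$

This counts twice the orbits that equal their reverse. They occur only for $q=2$ and consist of one leg traversed in both directions. Since $J_e\ge\sinh\ell_e$, their total weight is exponentially small by (7).

There are $(q-1)!$ cyclic orders of $B$. For each of them we claim that

$$
\int\sum_c\psi(L_c-T)\prod_{e\in c}\frac1{2\pi J_e}\prod_{i\in B}dx_i=\int\psi(t-T)\frac{t^{q-1}}{(q-1)!}\,dt+O\big(e^{-\delta T}\|\psi\|_{C^N}\big) \tag{12}
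$$

for $\psi$ supported in $[-1,1]$. For $q=1$ this is (7). For $q\ge2$ write

$$
\sum_{e:x\to x'}\frac{\delta(t-\ell_e)}{2\pi J_e}=\frac1V+\mathcal B(x,x';t),\qquad t>0 .
$$

In polar coordinates about $x$ the area element is $J\,dt\,d\theta$. The integral of the left side over $x'$, or likewise over $x$, is therefore $1$, and the corresponding integrals of $\mathcal B$ vanish.

Expand the cyclic product of these $q$ kernels. Every term that contains both $1/V$ and $\mathcal B$ vanishes, by integration over a point where two such factors meet. The term without $\mathcal B$ is the main term of (12).

In the term with $q$ factors $\mathcal B$, insert a smooth partition of unity in $(t_1/T,\dots,t_q/T)$ such that $t_j\ge T/2q$ on its $j$-th piece. On that piece the integral over $t_j$ is exponentially small by (7), uniformly in the other variables. The other $q-1$ factors form an open chain of total variation $O(T^{q-1})$. This proves (12).

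If $\beta=2$ and the factor $\chi(c)^2$ is included, the same partition of unity shows directly that the sum is exponentially small. Thus $1+\chi(c)^2$ may be replaced by $2/\beta$, and (11) contributes $W_m\prod_{i\in B}\zeta_i\prod_{i\notin B}\alpha_i$ to $K^{(m)}$. Summing over $B\ne\emptyset$ gives

$$
W_m\Big[\prod_i(\alpha_i+\zeta_i)-\prod_i\alpha_i\Big]+O(\tau^{m+1}e^{-\delta T}). \tag{13}
$$

### 4.3 Correlations between orbits that follow periodic orbits

For $B=\emptyset$ both reduced orbits are closed geodesics. If the scatterers in a set $P$ lie on the first of them, the contribution to $T_HK^{(m)}$ is

$$
\frac1{T_H^m}\prod_{i\in P}w_i\prod_{i\notin P}\overline{w_i'}\sum_{\gamma,\gamma'}A_\gamma\overline{A_{\gamma'}}\,\varphi(\ell_\gamma)\varphi(\ell_{\gamma'})\,\ell_\gamma^{|P|}\ell_{\gamma'}^{m-|P|}\big\langle e^{i\kappa(\ell_\gamma-\ell_{\gamma'})}\big\rangle .
$$

By (10), the powers of the lengths can be replaced by $(\ell_\gamma\ell_{\gamma'})^{m/2}$ with a negligible error. By (4), the double sum divided by $T_H^m$ is then $T_HU_m$, again up to a negligible error. The sum over $P$ contributes

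$$
U_m\prod_i\alpha_i+O(\tau^{m+1}e^{-\delta T}) \tag{14}
$$

to $K^{(m)}$. The sum of (13) and (14) is (2). For $a_i'=a_i$ we have $\alpha_i+\zeta_i=0$ and $\alpha_i=-|\mathcal D_i|^2/4$, which gives (3). This completes the proof of theorem 1.

### 4.4 Correlations between periodic orbits

It remains to prove corollary 2. If the lengths are separated, (10) removes all pairs from $U_m$ except those in which $\gamma'$ is $\gamma$ or its reverse. Repetitions are exponentially small, as in section 3, and (8) gives $U_m=W_m(1+O(e^{-\delta T}))$.

Consider two free homotopy classes that are neither equal nor inverse. Inequality of their lengths is an open condition on the metric. It is also dense: either the two geodesics are different repetitions of one curve, or a small conformal change near a point that lies on only one of them separates their lengths. For a residual set of metrics all these lengths therefore differ, and the lengths are separated for each fixed $T$ and large $k$. With an exponential lower bound on the differences they are separated for $T\le c\log k$, if $c$ is small. This proves (a).

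For (b), the numbers $2\cosh(\ell_\gamma/2)$ are algebraic integers in a fixed totally real field, and their other conjugates lie in $[-2,2]$ [16]. The norm of a non-zero difference has modulus at least one, so distinct values differ by at least $1/C$. Hence $[T-1,T+1]$ contains $O(e^{T/2})$ distinct lengths, with gaps of at least $e^{-T/2}/C$. By (10) only pairs of equal length contribute to $U_m$.

All $A_\gamma$ are positive, and (8) gives $\sum_\gamma A_\gamma|\varphi(\ell_\gamma)|\ge e^{T/2}/C$. The Cauchy–Schwarz inequality now yields $T_HU_m\ge\tau^me^{T/2}/C$, which is (b). This effect of arithmetic multiplicities on the unperturbed spectrum is well known [17].

## 5 Universality in parametric correlations

Suppose that the lengths are separated and that the two sets of strengths are arbitrary. Then (2) reduces to

$$
K^{(m)}=W_m\prod_{i=1}^m\frac{\mathcal D_i\overline{\mathcal D_i'}-2i\mathcal D_i+2i\overline{\mathcal D_i'}}4+O(\tau^{m+1}e^{-\delta T}). \tag{15}
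$$

For $m=1$ the real part is $-W_1|\mathcal D_1-\mathcal D_1'|^2/8$. This proves the first-order parametric formulas of [8] for both values of $\beta$.

For general $m$, the surface enters the main term only through $T_H$ and $\beta$. For $n$ scatterers, the terms (15) are the smoothed terms in the expansion of

$$
\frac{2\tau}\beta\prod_{i=1}^n\Big[1+\tau\big(S_i\overline{S_i'}-1\big)\Big].
$$

If many scatterers each change slightly, the modulus of the product tends to $\exp(-\tau\sum_i|\mathcal D_i-\mathcal D_i'|^2/8)$. This is the exponential decay expected from random matrix theory. That limit is formal, since our estimates are not uniform in $n$.

## 6 Discussion

We have evaluated the joint effect of any number of point scatterers on the form factor of a negatively curved surface. Each scatterer can act on one orbit of a pair, on the other, or on both. Chaos gives all $3^m$ combinations the same classical weight, and the optical theorem makes their sum vanish. The only exception comes from closed geodesics with equal or nearly equal lengths, and it produces the factor $U_m-W_m$.

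It was suggested in [8] that invariance under a scatterer is indirect evidence for random matrix statistics. At the level of the slope of the form factor, equation (3) makes this an equivalence. It also shows that a deviation from that slope is reduced by a scatterer, by the fraction $|\mathcal D|^2\tau/4$ to leading order.

The result has definite limits. The times are at most logarithmic, so nothing is proved for $\tau$ of order one. For generic smooth metrics we give no rate for $T_*(k)$; exponential gaps between lengths are known for dense, and even prevalent, sets of metrics of finite smoothness [18]. The error in $K^{(1)}$ may exceed $K^{(2)}$, so the theorem describes each term (1) separately and is not an asymptotic expansion of their sum. In particular, the $\tau^3$ term for two visits to one scatterer [8] lies below our error bound and remains a semiclassical prediction.

## Appendix A. Orbit expansion of the level density

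Let $G(x,x';z)$ be the kernel of $(H_0-z^2)^{-1}$, and let $G^{\rm reg}(x;z)$ be the diagonal limit of $G+\frac1{2\pi}\log d$. For the scatterers in $I$ put

$$
\Lambda_{ii}=\frac{\log a_i}{2\pi}-G^{\rm reg}(x_i;z),\qquad\Lambda_{ij}=-G(x_i,x_j;z),\qquad F=\log\det\Lambda .
$$

By Krein's formula [14], the perturbed and unperturbed resolvents differ by an operator of rank at most $m$ with trace $-F'(z)/2z$. Thus $F'$ has residue $+1$ at the perturbed $k_j$ and $-1$ at the unperturbed ones, counted with multiplicity. It is bounded by $4m|z|$ divided by the distance of $z^2$ from the two spectra.

Integrate $\hat\varphi(z-\kappa)F'(z)$ around a rectangle. Its top is at $\operatorname{Im}z=\sigma$, a large constant, and its bottom is at $\operatorname{Im}z=-\sqrt k$. Its sides are near $k/2$ and $2k$, at distance at least $k^{-2}$ from all $k_j$, which is possible by Weyl's law. We take $c$ so small that $e^{\sigma T}\le k$. For every $n$,

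$$
|\hat\varphi(u)|\le C_n(1+|u|)^{-n}\max_\pm e^{(T\pm1)\operatorname{Im}u}.
$$

The bottom, the sides and the levels outside the rectangle therefore contribute $O(k^{-N})$, and

$$
Z_I-Z_\emptyset=-\frac1{2\pi i}\int_{\rm top}\hat\varphi(z-\kappa)F'(z)\,dz+O(k^{-N}),
$$

with the integral taken from left to right.

On the top we use the Hadamard parametrix

$$
G(x,x';z)\approx\sum_{\gamma\in\Gamma}\chi(\gamma)\sum_{j=0}^nu_j(x,\gamma x')\,\frac i4\Big(\frac d{2z}\Big)^jH_j^{(1)}(zd),\qquad u_0=\sqrt{d/J},
$$

where $d=d(x,\gamma x')$. The $u_j$ are smooth. For $d\ge1$, the derivatives of any fixed order of $u_j$, $d$ and $J^{\pm1/2}$ are $O(e^{Cd})$ [19]. Hence the sum converges for large $\sigma$, and these functions are tame for $r\le d\le CT$.

Applying $H_0-z^2$ to the parametrix gives the delta function plus a kernel that is uniformly $O(k^{-n})$. The $L^2$ norm of $G(x,\cdot\,;z)$ is polynomially bounded. For large $n$, the parametrix thus approximates $G$ uniformly to any prescribed power of $k$.

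It follows that $\Lambda=t^{-1}-\tilde G$ up to such an error. The matrix $t$ is diagonal and comes from the term $\gamma=1$:

$$
t_i^{-1}=\frac1{2\pi}\Big(\log\frac{za_i}2+\gamma_E-\frac{i\pi}2\Big)+O(z^{-2}).
$$

For $|z-k|\le\sqrt k$ this gives $t_i=-2iw_i+O(k^{-1/2})$, uniformly in $a_i$. The matrix $\tilde G$ is a sum over legs, with leading terms $\chi(e)e^{iz\ell_e+i\pi/4}/\sqrt{8\pi zJ_e}$. Its norm is $O((kr)^{-1/2})$, so

$$
F=-\sum_i\log t_i-\sum_{\nu\ge1}\frac1\nu\operatorname{Tr}(t\tilde G)^\nu
$$

can be truncated at a fixed $\nu$.

Each orbit contributes $e^{izL_c}$ times a holomorphic amplitude. By the asymptotic expansion of the Hankel functions, each $z$-derivative of this amplitude gains a factor $1/k$. Integrate by parts, expand the amplitude about $z=\kappa$ to a fixed high order, and use

$$
\frac1{2\pi}\int\hat\varphi'(u)\,u^je^{iuL}du=(-i\partial_L)^j\big(-iL\varphi(L)\big).
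$$

The remainders are summable over the orbits because of the factor $e^{-\sigma L_c}$. The explicit terms vanish unless $|L_c-T|\le1$. In particular, the terms $\log t_i$ have $L=0$ and drop out. The term $j=0$ gives (6), and this proves (5).

The function $-2z\int G^{\rm reg}(x;z)\,dx$ has residue $1$ at the unperturbed $k_j$. Applying the same contour to it gives $Z_\emptyset$ as $\kappa\int\sum_{\gamma\ne1}\chi(\gamma)\varphi(d(x,\gamma x))\,h(x,\gamma x)\,dx$, with corrections of the amplitude that are $1/k$ times tame functions. Unfolding and lemma 4(ii) yield (4). This is the known trace formula for logarithmic times [20, 6].

## Appendix B. Stability matrices and sum rules

Let the ends of a segment of length $d$ be displaced transversally by $y$ and $y'$. The second variation of the length is

$$
\frac{M_{11}y^2-2yy'+M_{22}y'^2}{J}\ \ge\ \tanh(d/2)\,(y^2+y'^2), \tag{16}
$$

by comparison of the index form with that for curvature $-1$.

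For $d$ bounded below, the quantities $\log J$, $M_{11}/J$, $M_{22}/J$ and the end directions are uniformly Lipschitz in the endpoints. To see this, let the curvature along the segment change by $\Delta(s)$. To first order, $\log J$ changes by $-\int\Delta/(u_-+u_+)\,ds$, where $u_\pm\ge1$ are the curvatures of the circles centred at the two ends. The ratio $M_{22}/J$ changes by $-\int\Delta\,(J(s)/J)^2ds$, and symmetrically for $M_{11}/J$. Moving an endpoint by $\eta$ changes the length by at most $\eta$, and moves the point at distance $s$ from it transversally by $O(\eta e^{-s})$. All these changes are therefore $O(\eta)$.

*Proof of (7).* We use the thickening argument of Margulis [21]. The sum of $1/J_e$ over $|\ell_e-t|\le2$ is bounded. Indeed, by the Lipschitz property it is controlled by the integral over $x'$ of a slightly wider sum, and this integral is a constant in polar coordinates.

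Extend $\Psi$ to nearby base points by parallel transport. The left side of (7) is then Lipschitz in $(x,x')$ with constant $C\|\Psi\|_{C^1}$. Average it with smooth probability densities $p,p'$ supported in discs of radius $\eta$ about $x,x'$. In polar coordinates the average is

$$
\int ds\int p(\xi)\,p'(g_{t+s}\xi)\,\Psi(s,\xi,g_{t+s}\xi)\,\frac{dx\,d\theta}{2\pi},
$$

where $g_t$ is the geodesic flow and $\xi=(x,\theta)$.

By Dolgopyat's theorem [22], correlations of two smooth functions under $g_t$, with respect to the Liouville measure, are $O(e^{-\delta t})$ times the product of their $C^N$ norms. This extends to smooth functions of two variables by an eigenfunction expansion in the second one. We obtain (7) with the error $O(\eta+\eta^{-C}e^{-\delta t})\|\Psi\|_{C^N}$, and choose $\eta=e^{-\delta't}$ with $\delta'$ small.

For the twisted sum, apply (7) on the finite cover defined by $\ker\chi$. Each value of $\chi(e)$ receives the same main term, and the sum of $\chi^2$ over these values is zero when $\beta=2$.

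*Proof of (8).* Let $\omega\ge0$ be smooth, even and compactly supported, with integral one. Put $\omega_\eta(v)=\omega(v/\eta)/\eta$ and consider

$$
\int b(x)\sum_{e:x\to x}\frac{\psi(\ell_e-t)\,\omega_\eta(|\xi_e'-\xi_e|)}{J_e}\,dx ,
$$

where $\xi_e,\xi_e'$ are the unit tangents at the ends of the loop. By (7), this equals the main term of (8) up to $O(\eta+\eta^{-C}e^{-\delta t})\|\psi\|_{C^N}$.

Now unfold the integral to the cylinders $\tilde\Sigma/\langle\gamma^\#\rangle$. There $\xi_e'-\xi_e$ is the gradient of $d(x,\gamma x)$. By the Lipschitz bounds on the second variation, its modulus at distance $y$ from the closed geodesic is

$$
\frac{\operatorname{Tr}M_\gamma-2}J\,|y|+O(y^2).
$$

The coefficient lies between two positive constants. By convexity, only $y=O(\eta)$ contributes. Each $\gamma$ therefore gives its term in (8), with an error $O\big(\eta\|\psi\|_{C^1}\ell_\gamma^\#/(\operatorname{Tr}M_\gamma-2)\big)$ that is present only for $|\ell_\gamma-t|\le2$.

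Taking $b=1$, $\psi\ge0$ and a fixed small $\eta$ shows that the sum of $\ell_\gamma^\#/(\operatorname{Tr}M_\gamma-2)$ over such a window is bounded. The choice $\eta=e^{-\delta't}$ then proves (8). The factor $\chi^2$ is constant on each cylinder, so the twisted version follows in the same way.
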